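\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\p}{\partial}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\title{\bf Scalar-Vector Symmetry Algebras at All Levels\\ and a Third Scalar-Vector Galileon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the non-linearly realized symmetry algebras of parity-invariant theories of a scalar and a gauge vector in $D\ge4$, with canonical kinetic terms and with the two inverse Higgs trees ending at arbitrary finite levels $N,K\ge1$. The previous classification covers $K=1$, $N\le2$. Modulo gauge transformations, the non-abelian algebras are that of the special scalar-vector Galileon and two infinite families, and we give an interacting Lagrangian for every member of these families. One family extends the two-form symmetry of the dRGT decoupling limit to mixed-symmetry generators of any rank. At $N=K=1$ we also determine how the gauge symmetry enters: every realization that closes off shell is labelled by one real invariant $\Delta$. Pseudo-linear and dRGT massive gravity give $\Delta=0$ and $\Delta>0$. We construct a third scalar-vector Galileon, with $\Delta<0$, whose four-point amplitudes distinguish it from both. Only $\Delta=0$ extends to a higher level.
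\end{abstract}

\tableofcontents

\section{Introduction}

An effective field theory (EFT) of massless particles can be singled out by the soft behavior of its amplitudes or by the algebra of its non-linearly realized symmetries. For one scalar, the algebras are known however high the powers of $x^\mu$ in the transformations \cite{BB,RSW}, and they account for the theories found from soft limits \cite{periodic}. One gauge vector has no comparable theory with ghost-free interactions \cite{KMRS}. The next case is a scalar and a gauge vector together.

Here there are examples. The scalar-vector sector of the decoupling limit of massive gravity \cite{OT} is invariant under \cite{BHJJ}
\begin{equation}\label{known}
\delta\phi=c+c_\mu x^\mu\,,\qquad \delta A_\mu=m_{\mu\nu}\left(x^\nu+\alpha\,\p^\nu\phi\right),
\end{equation}
with $m_{\mu\nu}$ antisymmetric. The pseudo-linear theory has $\alpha=0$ and the dRGT theory has $\alpha\neq0$. Du, Hinterbichler, Saha and Stefanyszyn \cite{DHSS} recently showed that \eqref{known} is the unique possibility with these generators. They also showed that a special Galileon symmetry \cite{HJ} can be added only when $\alpha=0$. Their analysis stops at level two of the scalar tree and level one of the vector tree. It also assumes that the gauge generators, taken to be polynomials in $x$, commute with the generators of $c$ and $c_\mu$.

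In this work we remove both restrictions. Section \ref{sec:setup} states our assumptions. In Section \ref{sec:all} we find all algebras, modulo gauge transformations, with scalar shifts up to degree $N$ and vector shifts up to degree $K$ (Theorem \ref{thm:all}). Rather than write an ansatz for the commutators, we first determine the terms in the transformations that are linear in the fields. Only a few Jacobi identities then remain. In Section \ref{sec:theories} we realize each new algebra in an interacting theory. The simplest has $(N,K)=(3,2)$ and
\begin{equation}\label{hook}
\delta A_\mu=m_{\mu\nu|\rho}\left(x^\nu x^\rho+\alpha\,\p^\nu\p^\rho\phi\right),
\end{equation}
where $m_{\mu\nu|\rho}$ is a traceless hook tensor.

In Section \ref{sec:one} we return to $N=K=1$ and restore the gauge symmetry. We show that every realization which closes off shell can be brought to the form
\begin{equation}\label{normalintro}
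\delta\phi=c+c_\mu x^\mu\,,\qquad \delta F=m-\tfrac14\Delta\,\Pi\, m\,\Pi\,,\qquad \Pi_{\mu\nu}\equiv\p_\mu\p_\nu\phi\,,
\end{equation}
for a real constant $\Delta$ (Theorem \ref{thm:one}). The symmetries \eqref{known} have $\Delta=\alpha^2$. Theories with $\Delta<0$ also exist, so the uniqueness found in \cite{DHSS} depends on the assumption made there about the gauge generators. Finally, we show that any extension to a higher level requires $\Delta=0$ (Theorem \ref{thm:ext}). We conclude in Section \ref{sec:concl}.

\paragraph{Comparison with previous work}
\begin{itemize}
\item Inverse Higgs trees are due to \cite{RSW}, which also couples scalars to a vector that has no shift symmetry of its own. Extending the classification of \cite{DHSS} up the vector tree is posed there as an open problem. Theorem \ref{thm:all} solves it modulo gauge transformations.
\item Interactions with \emph{abelian} higher-level vector shifts appear in Appendix C of \cite{BHJJ}. To our knowledge, the non-abelian families and their Lagrangians are new.
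\item The special scalar-vector Galileon is not new \cite{KNPT,DHSS}. We show that, at any level, it has the only algebra in which a commutator of non-linear generators necessarily contains a Poincar\'e generator.
\item The amplitudes of the $\Delta<0$ theory are the continuation of known ones to imaginary $\alpha$, and may well lie among the solutions of the soft bootstrap of \cite{KNPT}. We are not aware of an earlier real Lagrangian or symmetry for this branch.
\item Our treatment of the linear terms follows the strategy of Coleman and Mandula \cite{CM}. The description of a gauge field by a three-cocycle is borrowed from D-branes \cite{CAIP}, and the descent equations are standard in BRST cohomology \cite{BBH,DB}.
\end{itemize}

\section{Algebra Structures and Inverse Higgs Trees}\label{sec:setup}

We work in $D\ge4$ with mostly plus signature, and consider
\begin{equation}
\Lag=-\tfrac12(\p\phi)^2-\tfrac14F_{\mu\nu}F^{\mu\nu}+\Lag_3+\Lag_4+\dots\,,
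\end{equation}
where $\Lag_n$ is a polynomial of degree $n$ in $\psi\equiv(\phi,F_{\mu\nu})$ and its derivatives. As in \cite{DHSS}, all indices are contracted with $\eta_{\mu\nu}$, so the theory is invariant under the full group $O(1,D-1)$. Series in $\psi$ are formal. Field redefinitions shift $\phi$ and $A_\mu$ by covariant series of the same kind, starting at order $\psi^2$. We write $\simeq$ for equality up to a total derivative.

\paragraph{The two trees:} The field-independent part of a symmetry must solve the free field equations. Level $n\geq0$ of the scalar tree is the space $C_n$ of homogeneous harmonic polynomials $c(x)$ of degree $n$. Level $k\ge1$ of the vector tree is the space $M_k$ of source-free field strengths $f_{\mu\nu}(x)$ that are homogeneous polynomials of degree $k-1$. A potential for $f\in M_k$ is $(v_f)_\mu=x^\nu f_{\nu\mu}/(k+1)$. These spaces are irreducible under $O(1,D-1)$, with Young diagrams $(n)$ and $(k,1)$. We set
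\begin{equation}
S_N=C_0\oplus\dots\oplus C_N\,,\qquad V_K=M_1\oplus\dots\oplus M_K\,,
\end{equation}
and write $c_N$ and $f_K$ for the top components of $c\in S_N$ and $f\in V_K$. Replacing $x$ by $\p$ in a polynomial gives a differential operator. In particular, for $f\in M_k$ we define the one-form
\begin{equation}
(R_f\phi)_\mu=f_{\nu\mu}(\p)\,\p^\nu\phi\,.
\end{equation}
It is identically divergence free, so it solves Maxwell's equations whenever $\Box\phi=0$.

\paragraph{Summary of the set-up:} For finite $N,K\ge1$, we say that a theory has \emph{level} $(N,K)$ if two conditions hold.
\begin{enumerate}
\item For each $s\in S_N\oplus V_K$ the action has a local symmetry
\begin{equation}
\delta_s\psi=s+\rho(s)\psi+O(\psi^2)\,,
\end{equation}
which depends linearly and $O(1,D-1)$-covariantly on $s$. Each order is a polynomial in $x$, $\psi$ and the derivatives of $\psi$.
\item Acting on $\psi$, the $\delta_s$ and the Poincar\'e algebra $\mathfrak p$ close under commutation, up to combinations of the field equations.
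\end{enumerate}
Gauge transformations, field-dependent or not, act trivially on $\psi$. We therefore need no assumption about their commutators, and we do not assume a coset construction.

We choose the sign of the bracket so that linear transformations have the usual operator commutator. The field-independent part of $[\delta_s,\delta_{s'}]$ is then $\rho(s)s'-\rho(s')s$. Closure with translations gives $[\p_\mu,\delta_s]=\delta_{\p_\mu s}+z_\mu(s)$ with $z_\mu(s)\in\mathfrak p$. At linear order in the fields this reads
\begin{equation}\label{Prho}
[\p_\mu,\rho(s)]=\rho(\p_\mu s)+z_\mu(s)\,.
\end{equation}
Here and in Section \ref{sec:all}, operators act on solutions of the free equations. Plane waves are written $e^{p\cdot x}$ with $p$ complex and null.

\section{All Levels: Commutators and Jacobi Identities}\label{sec:all}

\subsection{Removing the Cubic Vertices}

Modulo total derivatives and the free equations, a cubic vertex is a polynomial in field strengths and three momenta with $p_i\cdot p_j=0$. Momentum conservation, Maxwell's equations and the Bianchi identity remove every contraction that involves a momentum, and $\tr F^3=0$. A field redefinition therefore gives $\Lag_3=g_1\phi^3+g_2\phi F_{\mu\nu}F^{\mu\nu}$.

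Take $s=1\in C_0$ or $s=m\in M_1$. Then $\p_\mu s=0$, and covariance allows only $z_\mu(1)\propto\p_\mu$ and $z_\mu(m)\propto m_\mu{}^\nu\p_\nu$. By \eqref{Prho}, $\rho(s)$ is a dilatation or a Lorentz transformation, plus a translation-invariant operator. So on any free plane wave, the scalar component of $\rho(s)\psi$ is annihilated by $\Box$.

On the other hand, a symmetry varies the field equations into a combination of themselves. At linear order, the scalar equation gives
\begin{equation}
\Box\,(\rho(1)\psi)_\phi=-6g_1\phi\,,\qquad \Box\,(\rho(m)\psi)_\phi=-2g_2\,m^{\mu\nu}F_{\mu\nu}\,.
\end{equation}
Hence $g_1=g_2=0$. With $\Lag_3=0$, every $\rho(s)$ is a symmetry of the free action.

\subsection{The Linear Terms}

We now climb each tree, treating the vector tree first. Suppose that $\rho$ vanishes on all levels of the tree below that of $s$.

\paragraph{Step 1: coordinate dependence.} We have $[\p_\mu,\rho(s)]=z_\mu(s)$, and so $[\p_\mu,z_\nu]=[\p_\nu,z_\mu]$. The Lorentz part of $z_\mu$ is thus a three-index tensor that is symmetric in one pair of indices and antisymmetric in an overlapping pair, so it vanishes. This leaves $z_\mu=z_\mu{}^\nu\p_\nu$, and $\rho(s)-x^\mu z_\mu{}^\nu\p_\nu$ is translation invariant.

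Acting on a scalar wave and applying $\Box$ gives $z^{\mu\nu}p_\mu p_\nu=0$ for all null $p$. So $z^{\mu\nu}$ is a multiple of $\eta^{\mu\nu}$ plus an antisymmetric tensor. By covariance it can be non-zero only for $s\in C_0$ or $s\in M_1$. For $M_1$ we remove it by adding a Lorentz generator to $\delta_s$. For $C_0$ it describes a dilaton, which we exclude in Step 4. In all other cases $\rho(s)$ is translation invariant.

\paragraph{Step 2: the little group.} A translation-invariant $\rho(s)$ acts on waves of momentum $p$ by a matrix $r(s;p)$ on the polarization space $\mathbb C\oplus p^\perp/p$. The null rotations that fix $p$ act trivially on this space. Hence $r$ depends only on the image of $s$ in the coinvariants of the null rotations. By highest-weight theory, these form one irreducible representation of $O(D-2)$: the singlet $c(p)$ for $C_n$, and the vector $p^\nu f_{\nu\mu}(p)$ for $M_k$.

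A singlet must act as a multiple of the identity on each summand of the polarization space, and a vector can only exchange the two summands. The complex Lorentz group is transitive on non-zero null vectors, so the coefficients are constants:
\begin{equation}\label{rho}
\begin{aligned}
\rho(c):&\quad \delta A=h\,c(\p)A\,, &\delta\phi&=h'c(\p)\phi\,,\\
\rho(f):&\quad \delta A=g\,R_f\phi\,, &\delta\phi&=g'f^{\mu\nu}(\p)F_{\mu\nu}\,.
\end{aligned}
\end{equation}
A symmetry of the free action preserves its symplectic form. Since $c(\p)$ is self-adjoint for even $n$, we have $h=h'=0$ for even $n$.

\paragraph{Step 3: only the top levels survive.} Suppose the tree has a level above that of $s$, and take $s'$ in it. As in Step 1, $z_\mu(s')$ is a translation. Then \eqref{Prho} gives $\rho(s')=x^\mu\big(\rho(\p_\mu s')+z_\mu(s')\big)$ up to a translation-invariant operator. Applying $\Box$ to its action on a wave, we find
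\begin{equation}\label{nontop}
p^\mu\, r(\p_\mu s';p)+z^{\mu\nu}(s')\,p_\mu p_\nu\,\mathbf 1=0\,.
\end{equation}
In the vector tree the first term is off-diagonal. By Euler's identity it is $k$ times the matrix \eqref{rho} built from $s'\in M_{k+1}$, so $g=g'=0$. In the scalar tree it equals $(n+1)\,c'(p)\,{\rm diag}(h',h)$ for $s'=c'\in C_{n+1}$. Comparing degrees in $p$ gives $h=h'=0$ unless $n=1$. For $n=1$ it gives $h=h'$, so $\rho(s)$ is a translation, which we subtract from $\delta_s$. In every case $\rho(s)=0$, and the climb continues.

\paragraph{Step 4: no dilaton.} Suppose $z_\mu(1)=\sigma\p_\mu$. By Step 2, $\rho(1)=\sigma\mathcal D$, where $\mathcal D$ is the dilatation symmetry of the free action. On the field strength, $\mathcal D=x\cdot\p+D/2$. Let $\mathcal K_\ell$ be the special conformal generator with the same weights, so that $[\p_\mu,\mathcal K_\ell]-2\ell_\mu\mathcal D$ is a Lorentz generator. On $F$ it is the Lie derivative along $2(\ell\cdot x)x-x^2\ell$, plus $(D-4)\,\ell\cdot x$.

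Since $N\ge1$, we may form $X=\rho(\ell\cdot x)-\frac\sigma2\mathcal K_\ell$, which obeys $[\p_\mu,X]\in\mathfrak p$. The Lorentz part of this commutator vanishes as in Step 1. Its translation part would require an invariant tensor of rank three. So $X$ is translation invariant and does not raise the degree of a polynomial. Now take $\ell$ null, and $e$ orthogonal but not parallel to $\ell$. Then
\begin{equation}\label{hw}
f=(\ell\cdot x)^{K-1}\,\ell\wedge e\in M_K\,,\qquad \mathcal K_\ell f=(2K+D)(\ell\cdot x)\,f\,.
\end{equation}
By \eqref{rho}, $\rho(f)$ maps $\ell\cdot x$ to zero field strength. If $\sigma\ne0$, the shift in $[\delta_{\ell\cdot x},\delta_f]$ therefore contains a field strength of degree $K$, which is not in $V_K$. So $\sigma=0$.

\medskip
We have reached a basis in which $z=0$, and in which $\rho$ vanishes except on $C_N$ and $M_K$, where it is given by \eqref{rho}. For $N=1$ we add a translation to $\delta_c$ to set $h=0$.

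\subsection{Jacobi Identities}

Below, $c,c'\in S_N$ and $f,f'\in V_K$. The pairings $c_N(\p)c'$ and $f_K^{\mu\nu}(\p)f'_{\mu\nu}$ are symmetric, so $h'$ and $g'$ cancel from the commutators. We are left with
\begin{equation}
[\delta_c,\delta_{c'}]=w(c,c')\,,\qquad [\delta_f,\delta_{f'}]=w(f,f')\,,\qquad [\delta_c,\delta_f]=\delta_{\Gamma(c)f}+w(c,f)\,,
\end{equation}
where each $w$ is a Killing vector and
\begin{equation}\label{Gamma}
\Gamma(c)f=h\,c_N(\p)f-g\,dR_{f_K}c\,.
\end{equation}
Because $z=0$, the Jacobi identities with one Poincar\'e generator say that $w$ is Poincar\'e covariant. The $h$ term in \eqref{Gamma} vanishes unless $N<K$, and the $g$ term vanishes unless $N>K$.

We will use the following fact:
\begin{equation}\label{fact}
\text{if $0\neq f\in M_K$ and $n>K$, then $dR_fc\neq0$ for some $c\in C_n$.}
\end{equation}
To see this, take $c=(p\cdot x)^n$ with $p$ null. Then $dR_fc$ is a non-zero multiple of $(p\cdot x)^{n-K-1}p\wedge\iota_pf(p)$. The $f$ for which this vanishes for all $p$ form an invariant subspace. That subspace does not contain \eqref{hw}, so it is zero. Since $dR_fc\in M_{n-K}$, closure now shows that
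\begin{equation}\label{bound}
g\ne0\quad\Longrightarrow\quad N\le2K\,.
\end{equation}

\paragraph{The $(f,f',c)$ identity.} Its component in $S_N$ is $w(f,f')\,c=0$. A Killing vector that annihilates all linear functions is zero, so $w(f,f')=0$.

\paragraph{The $(c,c',f)$ identity, scalar part.} The component in $S_N$ is
\begin{equation}\label{Jscalar}
w(c,f)\,c'=w(c',f)\,c\,.
\end{equation}
Setting $c=1$ gives $w(1,f)=0$. Setting $c=x^\mu$ and $c'=x^\nu$ shows that $Y^{\mu\nu}(f)\equiv w(x^\mu,f)\,x^\nu$ is symmetric. Its value at the origin is a covariant map from $V_K$ to symmetric tensors. No $M_k$ is a scalar or a symmetric tensor, so this value is zero. Translation covariance gives $\p_\rho Y^{\mu\nu}(f)=Y^{\mu\nu}(\p_\rho f)$, so $Y^{\mu\nu}$ vanishes everywhere. Equation \eqref{Jscalar} with $c'=x^\nu$ then gives $w(c,f)=0$ for all $c$.

\paragraph{The $(c,c',f)$ identity, vector part.} The component in $V_K$ is now
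\begin{equation}\label{Jvector}
w(c,c')\,f=[\Gamma(c),\Gamma(c')]\,f\,.
\end{equation}
At the origin, $w^\mu(c,c')$ can only pair $C_n$ with $C_{n+1}$, and it can do so in only one way. Translation covariance then fixes it everywhere:
\begin{equation}
w^\mu(c,c')=\sum_{n=0}^{N-1}\gamma_n\left(\p^\mu\p_{\nu_1}\cdots\p_{\nu_n}c\;\p^{\nu_1}\cdots\p^{\nu_n}c'-(c\leftrightarrow c')\right).
\end{equation}
For $c=(p\cdot x)^{n+1}$ and $c'=(p'\cdot x)^{n+1}$, the term linear in $x$ is a non-zero multiple of the rotation $\gamma_n(p\cdot p')^n\,p\wedge p'$.

Apply \eqref{Jvector} to $f\in M_1$, on which translations act trivially and rotations act faithfully. By \eqref{Gamma} and \eqref{bound}, $\Gamma(c)$ annihilates $M_1$ unless $(N,K)=(2,1)$ and $c$ has a component in $C_2$. Therefore all $\gamma_n$ vanish at every other level. At level $(2,1)$ we get $\gamma_0=0$, and $\gamma_1$ is a fixed multiple of $g^2$. Rescaling the scalar generators sets any non-zero $g$ to one. So there is at most one non-abelian algebra at this level, and it must be that of the special scalar-vector Galileon \cite{KNPT,DHSS}.

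It remains to consider $N=2K$ with $K\ge2$. Take $f\in M_K$, $c\in C_{2K}$ and $c'\in C_{2K-1}$. Then $\Gamma(c')f\in M_{K-1}$, so $\Gamma(c)\Gamma(c')f=0$. If $g\neq0$, using \eqref{fact} twice gives $c$ and $c'$ with $\Gamma(c')\Gamma(c)f\ne0$. This contradicts \eqref{Jvector}, so $g=0$.

\subsection{Summary of Constraints}

\begin{theorem}\label{thm:all}
Consider a theory of level $(N,K)$ in $D\ge4$. There is a basis in which $[\p_\mu,\delta_s]=\delta_{\p_\mu s}$ and the non-zero commutators of the non-linear generators, modulo gauge transformations, are given by one of the following rows:
\[
\begin{array}{c|l|l}
\text{type}&\text{levels}&\text{non-zero commutators}\\ \hline
{\rm A}&\text{any }N,K&\text{none}\\
{\rm B}&N\text{ odd},\ 3\le N<K&[\delta_c,\delta_f]=h\,\delta_{c(\p)f}\quad(c\in C_N)\\
{\rm C}&K<N<2K&[\delta_f,\delta_c]=g\,\delta_{dR_fc}\quad(f\in M_K)\\
{\rm S}&(N,K)=(2,1)&\text{those of the special scalar-vector Galileon}
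\end{array}
\]
The non-zero constants $h$ and $g$ can be scaled to one. Every algebra in the table is realized by an interacting theory.
\end{theorem}

We have shown that the list is exhaustive, and we prove existence in the next section. In particular, the DBI and conformal algebras are excluded for every $K$. Both versions of \eqref{known} are of type A, because their commutator $[\delta_c,\delta_m]$ is a constant shift of $A_\mu$, which is a gauge transformation. We separate them in Section \ref{sec:one}.

\section{Higher Levels: Kinetic Terms and Interactions}\label{sec:theories}

Type S is realized in \cite{KNPT,DHSS}. For type A it is enough to add $(\p^{N+1}\phi)^2(\p^KF)^2$ to the free Lagrangian. We now treat the two new families.

\subsection{Type C}

For $N\le2K-1$, consider the transformations
\begin{equation}\label{typeC}
\delta_c\phi=c\,,\qquad \delta_fA=v_f+g\,R_{f_K}\phi\,,\qquad \delta_cA=\delta_f\phi=0\,.
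\end{equation}
The commutator $[\delta_f,\delta_c]$ shifts $F$ by $g\,dR_{f_K}c$. This lies in $V_{K-1}$, whose generators are undeformed, so the algebra closes off shell. It is of type C when $N>K$. For $K=1$ the transformations \eqref{typeC} are \eqref{known} with $\alpha=2g$, and for $K=2$ they give \eqref{hook}.

The form $\langle f,f'\rangle=\frac12f^{\mu\nu}(\p)f'_{\mu\nu}$ on $M_K$ is symmetric. It is also non-degenerate, being positive definite in Euclidean signature. Define an $M_K$-valued field $F_K$, and an operator $T$ on $M_K$, by
\begin{equation}
\langle f,F_K\rangle=\tfrac12f^{\mu\nu}(\p)F_{\mu\nu}\,,\qquad \langle f,Tf'\rangle=(R_f)^\mu(R_{f'})_\mu\,\phi\,.
\end{equation}
Thus $F_K$ is the traceless hook part of $\p^{K-1}F$, and $T$ is a symmetric matrix linear in $\p^{2K}\phi$. The Lagrangian is
\begin{equation}\label{LagC}
\boxed{\;\Lag=-\tfrac12(\p\phi)^2-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac12(-1)^Kg\;\Box\phi\,\big\langle F_K,(1+gT)^{-1}F_K\big\rangle\;}
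\end{equation}

The interaction is strictly invariant under $S_{2K-1}$, because $\Box\phi$ and $T$ are. It is also strictly invariant under $V_{K-1}$, because $F_K$ is. For $f\in M_K$ the definitions give $\delta_fF_K=(1+gT)f$. Since $T$ is symmetric, the interaction varies by $-(-1)^Kg\,\Box\phi\,\langle f,F_K\rangle$. The Maxwell term varies by
\begin{equation}
g\,(R_f\phi)_\nu\,\p_\mu F^{\mu\nu}\simeq(-1)^Kg\,\phi\,f_{\rho\nu}(\p)\,\p^\rho\p_\mu F^{\mu\nu}\simeq(-1)^Kg\,\Box\phi\,\langle f,F_K\rangle\,,
\end{equation}
where the last step uses $\p^\rho\p_\mu F^{\mu\nu}-\p^\nu\p_\mu F^{\mu\rho}=\Box F^{\rho\nu}$. The two variations cancel, so \eqref{LagC} is invariant to all orders.

The theory is interacting. On plane waves, $\langle F_K,F_K\rangle$ is proportional to $(p_1\cdot p_2)^{K-1}\tr F_1F_2$. Scalar exchange therefore gives a four-vector amplitude proportional to
\begin{equation}
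g^2\,(p_1\cdot p_2)^{2K-1}\,\tr(F_1F_2)\,\tr(F_3F_4)+\text{2 perms}\,.
\end{equation}
In four-dimensional kinematics with helicities $(--++)$, only the first term contributes, and it is non-zero.

\subsection{Type B}

For odd $N$, the transformations
\begin{equation}
\delta_c\phi=c\,,\qquad \delta_cA=h\,c_N(\p)A\,,\qquad \delta_fA=v_f\,,\qquad\delta_f\phi=0
\end{equation}
leave the free action invariant. For $3\le N<K$ they close off shell on the type B algebra. Let $\zeta\in C_N$ be the traceless part of the $N$th Taylor coefficient of $\phi$ at the point $x$, so that $\delta_c\zeta=c_N$. Define
\begin{equation}
\hat F=\;:\!e^{-h\,\zeta(\p)}\!:\,\p^KF\,,
\end{equation}
where the colons place every $\zeta$ to the left of every derivative. The variation of $\zeta$ cancels that of $F$ under $\delta_c$, and $\p^KF$ is invariant under $\delta_f$. So $\hat F$ is strictly invariant. Adding $(\p^{N+1}\phi)^2\hat F^2$ to the free Lagrangian gives an invariant theory with a non-zero $AA\phi\phi$ amplitude.

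\subsection{A Comment on Removing the Deformations}

These theories do not also realize type A at the same level. If one did, the difference of the two sets of generators would be an unbroken symmetry whose linear term is \eqref{rho}, with $h\ne0$ or $g\ne0$. Its action, summed over the external legs, would annihilate the four-point amplitudes.

For type B, this multiplies the $AA\phi\phi$ amplitude by a non-zero combination of the four $c(p_i)$. For generic kinematics the tensors $p_i^{\otimes N}$ are linearly independent when $N\ge3$, so the amplitude would vanish.

For type C, act on a state of one scalar and three vectors. The scalar leg contributes the $AAAA$ amplitude. The four legs couple to $f$ through tensors $p_i^{\otimes(K-1)}\otimes(p_i\wedge e_i)$ with $e_i\cdot p_i=0$, and no relation holds among such tensors unless each is zero. For $K\ge3$ this follows from the independence of the $p_i^{\otimes(K-1)}$. For $K=2$ a relation would make all the $p_i\wedge e_i$ equal, and hence zero, since $p_1\cdot p_2\ne0$. So the $AAAA$ amplitude would vanish. Both conclusions contradict the amplitudes found above.

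\section{Level $(1,1)$: Three Scalar-Vector Galileons}\label{sec:one}

In this section we assume that the algebra closes off shell on $\psi$, as it does for the theories of \cite{DHSS} and of Section \ref{sec:theories}. We use the basis of Theorem \ref{thm:all} and write $\xi_\mu=\p_\mu\phi$.

\subsection{Including the Gauge Symmetry}

The algebra acts on series in $\psi$ and its derivatives at $x=0$, with translations acting as total derivatives. We use the Chevalley--Eilenberg complex of this action, relative to the Lorentz algebra. Its anticommuting ghosts are $dx^\mu$, for the translations, and the Taylor coefficients of
\begin{equation}
c(x)=\theta+q_\mu x^\mu+\tfrac12\omega_{\mu\nu}x^\mu x^\nu+\dots\,,\qquad f_{\mu\nu}(x)=m_{\mu\nu}+x^\rho n_{\rho|\mu\nu}+\dots\,.
\end{equation}
Cochains are $O(1,D-1)$-invariant polynomials in the ghosts with field-dependent coefficients. We call a cochain \emph{constant} if it contains no fields. The form degree counts the $dx^\mu$, and the ghost number counts the other ghosts.

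Let $Q$ be the differential. The part that raises the form degree is the exterior derivative $d$, which also acts on ghosts: $d\theta=dx^\mu q_\mu$, and so on. The part that preserves the form degree is called $\sss$. Except for type S, which has a further part that lowers the form degree, $Q=d+\sss$.

We need the covariant Poincar\'e lemma \cite{BBH,DB}. Let $X$ be an $x$-independent $p$-form built from $\psi$ and its derivatives. Suppose that $p<D$ and $dX=0$, or that $p=D$ and $X$ has vanishing Euler--Lagrange derivatives. Then $X=dY+P$, where $Y$ is of the same kind and $P$ is a polynomial in $dx^\mu$ and the two-form $F=\frac12F_{\mu\nu}dx^\mu dx^\nu$. A non-zero $P$ is never of the form $dY$, since each term of $dY$ contains a derivative of $\psi$. Because $d$ raises the level of a ghost, we can apply the lemma to cochains by working upward in the total level of the ghosts.

Work modulo constants. The cochain $QF$ is $Q$-closed, so its two-form part is $d$-closed. By the lemma, this part is $-dF_{(1)}$ plus a multiple of $\theta F$. The multiple is zero, because the term $dx^\mu q_\mu F$ in $d(\theta F)$ cannot be cancelled. Now $Q(F+F_{(1)})$ has form degree at most one. Repeating the argument in form degrees one and zero gives
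\begin{equation}\label{H}
Q\cF=H\,,\qquad \cF=F+F_{(1)}+F_{(0)}\,,\qquad QH=0\,,
\end{equation}
where $H$ is constant and $F_{(p)}$ is a $p$-form with no constant term. The three-cocycle $H$ records how the algebra is extended by gauge transformations.

At level $(1,1)$ the only ghosts are $dx$, $\theta$, $q$ and $m$. The cochain $\theta\,q_\mu dx^\mu$ is not closed, and the remaining invariants give
\begin{equation}\label{H11}
H=\tfrac12m_{\mu\nu}\left(dx^\mu dx^\nu-a\,dx^\mu q^\nu+b\,q^\mu q^\nu\right)+\kappa\tr m^3\,.
\end{equation}
The first coefficient is fixed by $\delta_mF=m+\dots$.

The choices made in \eqref{H}, and redefinitions of $A$, change $\cF$ only by $Q$-exact terms and constants. The only constant of degree two is $q_\mu dx^\mu$, which is closed. So $H$ is unique and invariant under field redefinitions. The one remaining freedom is to add a translation to the $C_1$ generators. This replaces $dx$ by $dx+tq$ in $H$, so that
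\begin{equation}\label{shiftab}
(a,b)\to(a-2t,\;b-at+t^2)\,.
\end{equation}
It leaves invariant both $\kappa$ and the discriminant
\begin{equation}
\Delta\equiv a^2-4b\,.
\end{equation}

\subsection{Symmetry Transformations}

Use \eqref{shiftab} to set $a=0$. At level $(1,1)$, $\sss$ annihilates the ghosts. Its lowest-order part sends $\phi\to\theta$, $\xi_\mu\to q_\mu$ and $F_{\mu\nu}\to m_{\mu\nu}$, and annihilates all higher derivatives. That part has no cohomology in positive ghost number. Solving order by order in the fields, we see that neither does $\sss$, also for cochains with free indices. A primitive starts one order higher in the fields than the cochain it solves for.

In particular $\sss\phi-\theta=\sss\chi$ with $\chi=O(\psi^2)$. After the redefinition $\phi\to\phi-\chi$ we have $\sss\phi=\theta$ and $\sss\xi_\mu=q_\mu$ exactly. In the same way there is a tensor $G_{\mu\nu}=F_{\mu\nu}+O(\psi^2)$ with $\sss G_{\mu\nu}=m_{\mu\nu}$.

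The components of \eqref{H} are
\begin{equation}\label{descent}
\sss F+dF_{(1)}=\tfrac12m_{\mu\nu}dx^\mu dx^\nu\,,\qquad \sss F_{(1)}+dF_{(0)}=0\,,\qquad \sss F_{(0)}=\tfrac b2m_{\mu\nu}q^\mu q^\nu+\kappa\tr m^3\,.
\end{equation}
The last two are also solved by
\begin{equation}
\bar F_{(0)}=\tfrac b2m_{\mu\nu}q^\mu\xi^\nu+\kappa\tr(m\,m\,G)\,,\qquad \bar F_{(1)}=\tfrac b2m_{\mu\nu}\xi^\mu d\xi^\nu+\kappa\tr(m\,G\,dG)\,.
\end{equation}
The difference $F_{(0)}-\bar F_{(0)}$ is $\sss$-closed, so it equals $\sss\lambda$ for some $\lambda$. Then $F_{(1)}-\bar F_{(1)}-d\lambda$ is $\sss$-closed, so it equals $\sss B$ for a one-form $B=O(\psi^2)$. After the redefinition $A\to A-B$, the first equation of \eqref{descent} becomes
\begin{equation}\label{almost}
\sss F=\tfrac12m_{\mu\nu}\left(dx^\mu dx^\nu+b\,d\xi^\mu d\xi^\nu\right)+\kappa\tr(m\,dG\,dG)\,.
\end{equation}

\subsection{The Kinetic Term Requires $\kappa=0$}

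The $\kappa$ term is a consistent cocycle, and it would deform the two-form shift even without the scalar. We now show that it is incompatible with an action.

Set $\phi=0$, which is preserved by $\delta_m$. Also restrict $m$, $F$ and the coordinate dependence to four dimensions, which is consistent by $O(D-4)$ covariance. This gives a four-dimensional theory of the vector alone, with ghosts $dx$ and $m$, and $Q$ vanishes on all constants. Split $m=m^++m^-$ into its self-dual and anti-self-dual parts, each with three components. The $SO(1,3)$-invariant constants of degree three are
\begin{equation}
\sigma_\pm=\tfrac12m^\pm_{\mu\nu}dx^\mu dx^\nu\,,\qquad\tau_\pm=\tr(m^\pm)^3\,,
\end{equation}
and there are none of degree one. In these terms, $H=\sigma_++\sigma_-+\kappa(\tau_++\tau_-)$.

We claim that there are cochains $L_{(p)}$ of form degree $p$, and constants $Y_0$ and $Y_1$, such that
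\begin{equation}\label{Ldescent}
Q\left(\Lag\,d^4x+L_{(3)}+\dots+L_{(0)}\right)=Y_0+\cF\,Y_1\,.
\end{equation}
All of them are parity odd, like $d^4x$. Start with all of them equal to zero, and let $Z$ be the difference of the two sides. Initially $Z=\sss\Lag\,d^4x$, which has vanishing Euler--Lagrange derivatives because the action is invariant. At any later stage $QZ=-HY_1$ is constant. An exterior derivative has no constant term here, so the highest form-degree part of $Z$ is $d$-closed.

In either case the lemma writes that part as an exact form plus a polynomial in $F$, $dx$ and $m$. The polynomial has no $F^2$ term, since its coefficient would be an invariant of degree one. We absorb the exact form into the next $L_{(p)}$, and the polynomial into $Y_0$ and $Y_1$. This lowers the form degree of $Z$, and iterating proves \eqref{Ldescent}.

Applying $Q$ to \eqref{Ldescent} gives $HY_1=0$. By parity,
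\begin{equation}
Y_1=y\,(\sigma_+-\sigma_-)+y'(\tau_+-\tau_-)\,.
\end{equation}
Here $y\ne0$, because the Maxwell term contributes $-\frac12m^{\mu\nu}F_{\mu\nu}$ to $\sss\Lag$. The only non-zero products of the four anticommuting invariants are $\sigma_+\tau_-$, $\sigma_-\tau_+$ and $\tau_+\tau_-$, and these are independent. We find
\begin{equation}
HY_1=(y'+\kappa y)(\sigma_-\tau_+-\sigma_+\tau_-)-2\kappa y'\,\tau_+\tau_-\,.
\end{equation}
This vanishes only if $y'=-\kappa y$ and $\kappa^2y=0$. So $\kappa=0$, and \eqref{almost} with $b=-\Delta/4$ gives the following.

\begin{theorem}\label{thm:one}
Consider a theory of level $(1,1)$ in $D\ge4$ whose algebra closes off shell. A field redefinition and a change of basis bring its symmetries to the form \eqref{normalintro}. The real number $\Delta$ is invariant under both operations.
\end{theorem}

\subsection{Kinetic Terms and Interactions}

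Every value of $\Delta$ occurs. It is convenient to keep $a$ general and take
\begin{equation}\label{ab}
\delta_mA=\tfrac12m_{\mu\nu}\left(x^\mu dx^\nu+a\,\xi^\mu dx^\nu+b\,\xi^\mu d\xi^\nu\right),\qquad\delta\phi=c+c_\mu x^\mu\,.
\end{equation}
These transformations close on $\psi$. Their cocycle is \eqref{H11} with $\kappa=0$, as one sees by adding $-\frac a2m_{\mu\nu}dx^\mu\xi^\nu$ to $\bar F_{(1)}$. The field strength transforms as
\begin{equation}
\delta_mF=Wm\,,\qquad Wm\equiv m+\tfrac a2(\Pi m+m\Pi)+b\,\Pi m\Pi\,.
\end{equation}
Define further operators on two-forms by
\begin{equation}
(U_km)^{\mu\nu}=\frac{1}{2\,k!}\,\delta^{\mu\nu\rho_1\dots\rho_k}_{\alpha\beta\sigma_1\dots\sigma_k}\,m^{\alpha\beta}\,\Pi^{\sigma_1}{}_{\rho_1}\cdots\Pi^{\sigma_k}{}_{\rho_k}\,,\qquad U=1+\sum_{k=1}^{D-2}u_kU_k\,,
\end{equation}
where $\delta$ is the generalized Kronecker symbol and the $u_k$ are free constants. When $\Pi={\rm diag}(\pi_i)$, the operator $W$ multiplies $m_{ij}$ by $1+\frac a2(\pi_i+\pi_j)+b\pi_i\pi_j$. The operator $U_k$ multiplies it by the $k$th elementary symmetric polynomial in the $\pi_l$ with $l\ne i,j$. Diagonalizable matrices are dense over $\mathbb C$, so $W$ and $U$ are symmetric and commute. The Lagrangian is
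\begin{equation}\label{Lag11}
\boxed{\;\Lag=-\tfrac14F^{\mu\nu}\big(UW^{-1}F\big)_{\mu\nu}+\Lag_{\rm gal}(\phi)\;}
\end{equation}
where $\Lag_{\rm gal}$ is any canonically normalized Galileon Lagrangian \cite{NRT}. Galileon invariance is manifest. Under $\delta_m$ we get
\begin{equation}
\delta_m\Lag=-\tfrac12F_{\mu\nu}(Um)^{\mu\nu}\simeq A_\nu\,\p_\mu(Um)^{\mu\nu}=0\,,
\end{equation}
since $\p_\mu\Pi^\sigma{}_\rho$ is symmetric in $\mu$ and $\rho$.

For $b=0$ and $a=\alpha$, \eqref{Lag11} is the scalar-vector Galileon of \cite{DHSS}, whose inverse Higgs solution is $W^{-1}F$. The simplest theory with $\Delta<0$ is
\begin{equation}
\Lag=-\tfrac12(\p\phi)^2-\tfrac14F^{\mu\nu}G_{\mu\nu}\,,\qquad G+b\,\Pi G\Pi=F\,,\qquad b>0\,.
\end{equation}

We can now see why this branch does not appear in \cite{DHSS}. For $b\ne0$, the commutator of $\delta_m$ with a Galileon shift contains a gauge transformation with the field-dependent parameter $b\,m_{\mu\nu}c^\mu\p^\nu\phi$. Gauge generators that are polynomials in $x$ and commute with the Galileon shifts correspond to $b=0$. By \eqref{shiftab}, a real basis with $b=0$ exists exactly when $\Delta\ge0$.

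\subsection{Four-Point Amplitudes}

The shift \eqref{shiftab} is implemented on \eqref{Lag11} by Galileon duality \cite{dRFT,dRKT}, with $A$ treated as a one-form:
\begin{equation}
\tilde x=x+t\,\p\phi\,,\qquad\tilde\phi=\phi+\tfrac t2(\p\phi)^2\,,\qquad\tilde A_\mu d\tilde x^\mu=A_\mu dx^\mu\,.
\end{equation}
This is a perturbatively local redefinition, so it preserves tree amplitudes, and it maps Galileons to Galileons. With $j_i=1+t\pi_i$, we have $\tilde\pi_i=\pi_i/j_i$, $\tilde F_{ik}=F_{ik}/(j_ij_k)$ and $d^D\tilde x=\prod_lj_l\,d^Dx$. The vector Lagrangian therefore keeps its form, with eigenvalues
\begin{equation}
\tilde W_{ik}=\frac{W_{ik}}{j_ij_k}\,,\qquad\tilde U_{ik}=\frac{U_{ik}}{\prod_{l\ne i,k}j_l}\,.
\end{equation}
Since $1/j_l=1-t\tilde\pi_l$, the operator $\tilde W$ has the parameters \eqref{shiftab}. Also, $\tilde U$ is symmetric and of degree at most one in each $\tilde\pi_l$, so it is again a combination of the $U_k$. Every theory \eqref{Lag11} with $\Delta\ge0$ thus has the amplitudes of a theory of \cite{DHSS} with $\alpha^2=\Delta$.

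In $D=4$, with legs labelled $2,\dots,5$, reference \cite{DHSS} writes
\begin{equation}
\begin{aligned}
\mathcal A(--\phi\phi)&=[23]^2\left(c_1^{--00}s_{23}^2+c_2^{--00}s_{24}s_{34}\right),\\
\mathcal A(-+\phi\phi)&=c_1^{-+00}[24]^2\langle34\rangle^2s_{23}\,,\qquad
\mathcal A(--++)=c_1^{--++}[23]^2\langle45\rangle^2s_{23}\,.
\end{aligned}
\end{equation}
In terms of its couplings $c_3\beta$ and $c_4\beta^2$, which are proportional to $u_1$ and $u_2$, it finds
\begin{equation}
\begin{aligned}
576\,c_1^{--++}&=(3\alpha+4c_3\beta)^2\,,\\
576\,c_1^{-+00}&=(3\alpha-4c_3\beta)^2+24c_4\beta^2\,,\\
576\,c_2^{--00}&=-18\alpha^2+32c_3^2\beta^2+24c_4\beta^2\,.
\end{aligned}
\end{equation}
The couplings $c_3$ and $c_4$ cancel in one combination, which gives
\begin{equation}\label{Deltaamp}
\boxed{\;\Delta=16\left(c_1^{-+00}-c_2^{--00}+c_1^{--++}\right)\;}
\end{equation}
for $\Delta\ge0$. Both sides are polynomials in the parameters of \eqref{Lag11}, so \eqref{Deltaamp} holds for all $\Delta$. The right-hand side is non-negative for every theory of \cite{DHSS} and negative on the new branch. The new theories therefore have different S-matrices.

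\subsection{Extensions to Higher Levels}

Suppose the theory has level $(N,K)\ne(1,1)$ and closes off shell. By Theorem \ref{thm:all}, it has a subalgebra of level $(2,1)$ if $N\ge2$, and of level $(1,2)$ if $N=1$. The cocycle \eqref{H} of this subalgebra reduces to \eqref{H11} when the extra ghosts are set to zero. We impose $QH=0$, writing $z=(dx,q)$.

At level $(1,2)$ the algebra is of type A, and $Qm_{\mu\nu}=dx^\rho n_{\rho|\mu\nu}$. There is no invariant of the form $\theta\,n\,z$. The terms $n\,zzz$ in $QH$ therefore come from \eqref{H11} alone, and they give
\begin{equation}
dx^\rho\,n_{\rho|\mu\nu}\left(-a\,dx^\mu q^\nu+b\,q^\mu q^\nu\right)=0\,.
\end{equation}
Both structures are non-zero for a hook tensor, so $a=b=0$.

At level $(2,1)$ there is no invariant of the form $\theta\,\omega\,m$. The terms $\omega\,m\,zz$ in $QH$ then say that the $m\,zz$ part of \eqref{H11} is invariant under $C_2$. A diagonal element of $C_2$ with eigenvalues $c_i$ acts by
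\begin{equation}
\delta z_i=c_i\Lambda z_i\,,\qquad\delta m_{ij}=\nu\,(c_i+c_j)\,m_{ij}\,,\qquad\Lambda=\begin{pmatrix}0&\gamma\\1&0\end{pmatrix}.
\end{equation}
The constants $\gamma$ and $\nu$ vanish for type A and are non-zero for type S. The entry $1$ comes from $[\p_\mu,\delta_c]=\delta_{\p_\mu c}$. The relevant part of $H$ is
\begin{equation}
\sum_{i<j}m_{ij}\,z_i^T\Sigma\,z_j\,,\qquad\Sigma=\begin{pmatrix}1&-a/2\\-a/2&b\end{pmatrix}.
\end{equation}
Invariance for independent $c_i$ and $c_j$ requires $\Sigma(\Lambda+\nu)=0$. Since $\Lambda+\nu\neq0$, it follows that $\det\Sigma=-\Delta/4=0$.

\begin{theorem}\label{thm:ext}
If a theory has level $(N,K)\ne(1,1)$ and its algebra closes off shell, then its level $(1,1)$ symmetries have $\Delta=0$.
\end{theorem}

\section{Conclusions and Future Directions}\label{sec:concl}

We have classified the symmetry algebras of a scalar and a gauge vector, modulo gauge transformations, for all finite $N,K\ge1$ and all $D\ge4$. Besides the abelian algebras and the special scalar-vector Galileon, there are exactly two infinite families, and both are realized by interacting theories. The Lagrangian \eqref{LagC} carries the field-dependent two-form symmetry of massive gravity to every level of the vector tree.

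At level $(1,1)$ we included the gauge symmetry and found three classes of realizations, labelled by the sign of $\Delta$. Two come from massive gravity. The third has the Lagrangian \eqref{Lag11} and is distinguished by the four-point combination \eqref{Deltaamp}. Neither sign of non-zero $\Delta$ allows any enlargement of the trees.

Several questions remain open:
\begin{itemize}
\item We classified the cocycle $H$ only at level $(1,1)$. At higher levels, each algebra of Theorem \ref{thm:all} may split further according to $H$. We have also not listed all invariant Lagrangians.
\item We treated the new theories as EFTs and made no claim about their degrees of freedom beyond perturbation theory. It would be interesting to know whether the $\Delta<0$ theory, or the type C theories, arise as decoupling limits of massive fields.
\item We assumed parity invariance, one vector, and no unbroken generators beyond Poincar\'e. The little group argument of Section \ref{sec:all} should adapt to more general spectra, where new algebras may appear.
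\end{itemize}

\begin{thebibliography}{99}
\bibitem{BB} M.~P.~Bogers and T.~Brauner, \emph{Lie-algebraic classification of effective theories with enhanced soft limits}, arXiv:1803.05359.
\bibitem{RSW} D.~Roest, D.~Stefanyszyn and P.~Werkman, \emph{An Algebraic Classification of Exceptional EFTs}, arXiv:1903.08222.
\bibitem{periodic} C.~Cheung, K.~Kampf, J.~Novotn\'y, C.-H.~Shen and J.~Trnka, \emph{A Periodic Table of Effective Field Theories}, arXiv:1611.03137.
\bibitem{KMRS} R.~Klein, E.~Malek, D.~Roest and D.~Stefanyszyn, \emph{A No-go Theorem for a Gauge Vector as a Space-time Goldstone}, arXiv:1806.06862.
\bibitem{OT} N.~A.~Ondo and A.~J.~Tolley, \emph{Complete Decoupling Limit of Ghost-free Massive Gravity}, arXiv:1307.4769.
\bibitem{BHJJ} J.~Bonifacio, K.~Hinterbichler, L.~A.~Johnson and A.~Joyce, \emph{Shift-Symmetric Spin-1 Theories}, arXiv:1906.10692.
\bibitem{DHSS} Z.-Z.~Du, K.~Hinterbichler, S.~Saha and D.~Stefanyszyn, \emph{Symmetries and Soft Theorems of Scalar-Vector Theories}, arXiv:2611.38141.
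\bibitem{HJ} K.~Hinterbichler and A.~Joyce, \emph{A Hidden Symmetry of the Galileon}, arXiv:1501.07600.
\bibitem{KNPT} K.~Kampf, J.~Novotn\'y, F.~P\v{r}eu\v{c}il and J.~Trnka, \emph{Multi-spin soft bootstrap and scalar-vector Galileon}, arXiv:2104.10693.
\bibitem{CM} S.~Coleman and J.~Mandula, \emph{All Possible Symmetries of the S Matrix}, Phys.\ Rev.\ {\bf 159} (1967) 1251.
\bibitem{CAIP} C.~Chryssomalakos, J.~A.~de Azc\'arraga, J.~M.~Izquierdo and J.~C.~P\'erez Bueno, \emph{The geometry of branes and extended superspaces}, arXiv:hep-th/9904137.
\bibitem{BBH} G.~Barnich, F.~Brandt and M.~Henneaux, \emph{Local BRST cohomology in gauge theories}, arXiv:hep-th/0002245.
\bibitem{DB} N.~Dragon and F.~Brandt, \emph{BRST Symmetry and Cohomology}, arXiv:1205.3293, Section 5.3.
\bibitem{NRT} A.~Nicolis, R.~Rattazzi and E.~Trincherini, \emph{The Galileon as a local modification of gravity}, arXiv:0811.2197.
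\bibitem{dRFT} C.~de Rham, M.~Fasiello and A.~J.~Tolley, \emph{Galileon Duality}, arXiv:1308.2702.
\bibitem{dRKT} C.~de Rham, L.~Keltner and A.~J.~Tolley, \emph{Generalized Galileon Duality}, arXiv:1403.3690.
\end{thebibliography}

\end{document}
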